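# Planar monomials over $\mathbb F_{p^n}$ are quadratic for $p>10^4\,n\log^2 n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dembowski–Ostrom conjecture for monomials asserts that, for $p\ge5$, every planar monomial over $\mathbb F_{p^n}$ has exponent $p^i+p^j$. It was known for $n\le4$, and for $n$ a power of $2$ when $p>5$. We prove it in every degree $n$ for all primes $p>10^4\,n(\log n)^2$.

## 1. Introduction

Let $p$ be an odd prime and $q=p^n$. A polynomial $f\in\mathbb F_q[X]$ is *planar* if $f(X+a)-f(X)$ permutes $\mathbb F_q$ for every $a\neq0$. Dembowski and Ostrom [8] introduced planar functions to construct projective planes. The monomial $X^{p^i+p^j}$ is planar exactly when $n/\gcd(n,i-j)$ is odd [7, Theorem 3.3]. There are further planar monomials when $p=3$ [7].

**Conjecture** (Dembowski–Ostrom, monomial case; see [1]). *If $p\ge5$ and $X^d$ is planar over $\mathbb F_q$, then $d\equiv p^i+p^j\pmod{q-1}$ for some $i,j$.*

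### Previous results

The conjecture was known in the following cases.

- $n=1$ (Johnson [10]), $n=2$ (Coulter [5]), $n=3$ (Bergman, Coulter and Villa [4]) and $n=4$ (Coulter and Lazebnik [6]).
- $n$ a power of $2$ and $p>5$ (Beierle and Beyne [1]).
- $q\le2^{30}$ and five further fields, by computer (Beierle and Felke [2]).
- Small exponents, namely $(d-1)^4\le q$ (Zieve [16]).

See [13] for a recent summary. To my knowledge, the conjecture was not known for infinitely many $p$ in any degree other than $3$ and the powers of $2$.

### New results

Logarithms are natural throughout.

**Theorem.** *Let $n\ge5$ and let $p>10^4\,n(\log n)^2$ be prime. Then $X^d$ is planar over $\mathbb F_{p^n}$ if and only if*
$$d\equiv p^i+p^j\pmod{p^n-1}$$
*for some $i,j$ with $n/\gcd(n,i-j)$ odd.*

**Corollary.** *For each $n$, the conjecture holds for all but finitely many $p$. Among the fields of order at most $x$, it holds for all but $O\big((\log x)^2\log\log x\big)$.*

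Indeed, an exceptional field has $5\le n\le\log x$ and $p\le10^4\log x\,(\log\log x)^2$, and there are $O(\log x\log\log x)$ such primes. The earlier results left $\gg x^{1/5}/\log x$ fields open.

We do not prove the whole conjecture. The range $5\le p\le10^4n(\log n)^2$ remains open, apart from the cases listed above. The constant $10^4$ has not been optimized.

### Method

The form of our result is modelled on Hou's finiteness theorem for permutation binomials [9]. Hou turns power-sum conditions in characteristic $p$ into conditions that do not involve $p$. He solves these modulo an *auxiliary prime* taken from a suitable residue class, using exponents with few nonzero digits. Only finitely many characteristics survive.

Our proof has a similar outline and starts from the power-sum inequality of Beierle and Beyne [1]. We work with $\theta=2/d$ modulo $q-1$ instead of $d$.

1. Averaging shows that a small multiple $\ell\theta$ has small signed base-$p$ digits (§3).
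2. Sparse test exponents give conditions on these digits modulo any small auxiliary prime $b\nmid\ell$. The conditions do not involve $p$, and we solve them when $b\equiv\pm3\pmod 8$ (§4).
3. Combining the auxiliary primes, we may take the digits of $\theta$ in $\{0,\pm1\}$ (§5).
4. Two more test exponents determine $\theta$ (§6).

### Quoted results

**(A)** [10, 5] If $X^d$ is planar over $\mathbb F_p$, then $d\equiv2\pmod{p-1}$. If it is planar over $\mathbb F_{p^2}$, then $d\equiv2$ or $2p\pmod{p^2-1}$.

**(B)** (Stickelberger; [11, Ch. 1, Theorem 2.1].) Let $\omega$ be the Teichmüller character of $\mathbb F_q^*$ and $\psi$ a nontrivial additive character of $\mathbb F_q$. Put $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$. Then $\operatorname{ord}_pG(\omega^{-j})=s(j)/(p-1)$, where $s(j)$ is the base-$p$ digit sum of the least nonnegative residue of $j$ modulo $q-1$.

**(C)** (Vaaler [14, Theorem 18].) For each integer $H\ge1$ there is a real trigonometric polynomial of period $1$, degree at most $H$ and mean $-1/(2H+2)$ that is everywhere at most $\{x\}-\frac12$.

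**(D)** [15, Ch. 4] If $\chi$ is an odd Dirichlet character modulo a prime $b$, then $\sum_{x=1}^{b-1}x\chi(x)\ne0$.

**(E)** [3, Theorems 1.2 and 1.9] For odd $r$, let $\vartheta(x;8,r)$ be the sum of $\log b$ over the primes $b\le x$ with $b\equiv r\pmod8$. Then $|\vartheta(x;8,r)-x/4|$ is at most $2.072\sqrt x$ for $1\le x\le10^{13}$, and at most $x/(840\log x)$ for $x\ge8\cdot10^9$. In particular,
$$\vartheta(x;8,3)+\vartheta(x;8,5)\ge x/6\qquad(x\ge160).$$

## 2. The basic inequality

From now on, $n$ and $p$ are as in the Theorem. Put
$$N=q-1,\qquad h=\frac{p-1}2,\qquad M=12n\log n,\qquad B=100\log n.$$
Then $M>4n$, $B>160$ and $p>8MB$.

For real $x$, put
$$\lfloor x\rceil=\lfloor x+\tfrac12\rfloor,\qquad \langle x\rangle=x-\lfloor x\rceil\in[-\tfrac12,\tfrac12),\qquad \|x\|=|\langle x\rangle|.$$
For $j\in\mathbb Z/N$ we have $s(j)=(p-1)\sum_{i=0}^{n-1}\{p^ij/N\}$. Define the centred analogue
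$$S(j)=\sum_{i=0}^{n-1}\langle p^ij/N\rangle .$$
Since $\sum_ip^i/N=1/(p-1)$,
$$S(j)\equiv\frac j{p-1}\pmod1. \tag{1}$$

Vectors $v\in\mathbb Z^n$ are indexed by $\mathbb Z/n$. We write
$$v(p)=\sum_iv_ip^i\in\mathbb Z/N,\qquad \Sigma v=\sum_iv_i,\qquad |v|_\infty=\max_i|v_i|.$$
Let $\delta_i$ be the standard basis vectors and $\mathbf 1$ the all-one vector. Let $T$ be the shift $(Tv)_i=v_{i-1}$, so that $(Tv)(p)=p\,v(p)$.

Put $X_i(v)=\sum_{r\ge0}v_{i-r}\,p^{-r-1}$. Summing geometric series gives $X_i(v)\equiv p^{n-1-i}v(p)/N\pmod1$ and $\sum_iX_i(v)=\Sigma v/(p-1)$. Hence
$$S(v(p))=\frac{\Sigma v}{p-1}-\sum_i\lfloor X_i(v)\rceil. \tag{2}$$
We also have
$$|X_i(v)|\le\frac{|v|_\infty}{p-1},\qquad |pX_i(v)-v_i|\le\frac{|v|_\infty}{p-1}. \tag{3}$$

A *test vector* is a vector $w\in\mathbb Z_{\ge0}^n$ with $\Sigma w<p-1$. Put $\epsilon(w)=1$ if some $w_i>h$, and $\epsilon(w)=0$ otherwise. Call $\theta\in\mathbb Z/N$ *admissible* if $\theta\equiv1\pmod{p-1}$ and
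$$S\big(w(p)\theta\big)\le\frac{\Sigma w}{p-1}-\epsilon(w)\qquad\text{for every test vector }w. \tag{4}$$

**Lemma 1.** *Let $X^d$ be planar over $\mathbb F_q$. Then $d$ is even, and there is $\theta\in\mathbb Z/N$ with $d\theta=2$ and $\theta\equiv1\pmod{p-1}$. Every such $\theta$ is admissible.*

*Proof.* There are $N(\gcd(d,N)-1)$ pairs $x\ne y$ with $x^d=y^d$. By planarity there is exactly one such pair for each nonzero value of $x-y$. So $\gcd(d,N)=2$, and $d\theta=2$ has a solution.

The monomial $X^d$ is planar over every subfield, so (A) applies. If $n$ is odd, then $\theta\equiv1\pmod h$ and $N/2\equiv h\pmod{p-1}$. Thus one of $\theta$ and $\theta+N/2$ is $1$ modulo $p-1$. If $n$ is even, then $\theta$ or $p\theta$ is $1$ modulo $(p^2-1)/2$, and so $\theta\equiv1\pmod{p-1}$.

Next we recall the Beierle–Beyne bound [1], in the form
$$s(j)\le nh+s(dj)\qquad(j\in\mathbb Z/N). \tag{5}$$
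For completeness, here is a proof. For $a\neq0$, planarity shows that $W(a)=\sum_x\psi(ax^d+x)$ satisfies $W(a)\overline{W(a)}=q$. Only one prime of $\mathbb Q(\zeta_p)$ lies over $p$, so $\operatorname{ord}_pW(a)=n/2$. For $j\ne0$,
$$\sum_{a\ne0}\omega^j(a)W(a)=G(\omega^j)\,G(\omega^{-dj}).$$
By (B), $s(-j)+s(dj)\ge nh$. As $s(-j)=2nh-s(j)$, this is (5). The case $j=0$ is trivial.

Apply (5) to $j+N/2$. Since $d$ is even and $s(j+N/2)=(p-1)S(j)+nh$, we obtain $(p-1)S(j)\le s(dj)$. For a test vector $w$ this gives
$$(p-1)\,S(w(p)\theta)\le s(2w(p))\le2\,\Sigma w-(p-1)\epsilon(w).$$
The last inequality holds because each carry lowers a digit sum by $p-1$, and $w_i>h$ forces a carry in $2w$. Therefore
$$S(w(p)\theta)-\frac{\Sigma w}{p-1}+\epsilon(w)\le\frac{\Sigma w}{p-1}<1.$$
The left side is an integer by (1), so it is at most $0$. ∎

In §§3–5 we fix an admissible $\theta$ and put $\xi_i=p^i\theta/N\in\mathbb R/\mathbb Z$ for $i\in\mathbb Z/n$.

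## 3. A small multiple of $\theta$ has small digits

**Lemma 2.** *There are an integer $\ell$ with $1\le\ell<4n$ and a vector $c\in\mathbb Z^n$ such that*
$$\ell\theta=c(p),\qquad |c|_\infty\le M,\qquad \Sigma c=\ell.$$

*Proof.* Put $K=\lceil\log(8n^2)\rceil$ and $t=\lceil(h-1)/(nK)\rceil$. Then $K\le4\log n$ because $n\ge5$. Also $nK(t-1)\le h-2$.

Let $w=(h+1)\delta_0+w'$, where the coordinates of $w'$ are independent random variables. Each coordinate is a sum of $K$ independent uniform elements of $\{0,\dots,t-1\}$. Then $w$ is always a test vector with $\epsilon(w)=1$, and $\mathbb E\,\Sigma w\le3h/2$. By (4), $\mathbb E\,S(w(p)\theta)\le-\frac14$. So for some $i$ the random variable $Y=\sum_lw_l\xi_{i+l}$ satisfies
$$\mathbb E\langle Y\rangle\le-\frac1{4n}. \tag{6}$$

Take $H=4n-1$ in (C) and translate by $\frac12$. This gives a trigonometric polynomial $V(x)\le\langle x\rangle$ of degree less than $4n$ with $\widehat V(0)=-1/(8n)$. The function $\langle x\rangle-V(x)$ has $L^1$-norm $1/(8n)$, so
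$$|\widehat V(r)|\le\frac1{2\pi|r|}+\frac1{8n}\qquad(r\neq0).$$
Hence $\sum_{r\ne0}|\widehat V(r)|\le1+(1+\log4n)/\pi\le n$.

Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. By (6), $\mathbb E\,V(Y)\le-1/(4n)$. So some $\ell$ with $1\le\ell<4n$ satisfies
$$|\mathbb E\,\mathbf e(\ell Y)|\ge\frac1{8n^2}\ge\exp(-K).$$
By independence,
$$|\mathbb E\,\mathbf e(\ell Y)|=\prod_{l\in\mathbb Z/n}\Big|\frac1t\sum_{x=0}^{t-1}\mathbf e(x\ell\xi_l)\Big|^K\le\prod_{l\in\mathbb Z/n}\min\Big(1,\frac1{2t\|\ell\xi_l\|}\Big)^K.$$
Thus, for every $l$,
$$\|\ell\xi_l\|\le\frac{\exp(1)}{2t}\le\frac{\exp(1)\,nK}{p-3}\le\frac M{p+1}.$$

Put $y_i=\langle\ell\xi_{-i-1}\rangle$ and $c_i=py_i-y_{i-1}$. Then $c_i\in\mathbb Z$ and $|c_i|\le M$. Telescoping gives $\sum_{i=0}^{n-1}c_ip^i=Ny_{-1}\equiv\ell\theta\pmod N$.

It remains to find $\Sigma c$. By (2) and (3), $S(v(p))=\Sigma v/(p-1)$ whenever $|v|_\infty<h$. So (4) with $w=\ell\delta_0$ gives $\Sigma c\le\ell$.

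Now take $w=(p-2\ell)\delta_0+(\ell-1)\delta_1$. Here $\Sigma w=p-1-\ell$ and $\epsilon(w)=1$. Moreover,
$$w(p)\theta=(p-2)\ell\theta=(Tc-2c)(p).$$
As $3M<h$, (4) gives $-\Sigma c\le-\ell$. ∎

Fix $\ell$ and $c$ as in Lemma 2.

## 4. Passing to an auxiliary prime

For an odd prime $b$ and $x\in\mathbb F_b$, let $R(x)=b\langle x/b\rangle$ be the residue of $x$ of least absolute value. The function $R$ is odd.

**Lemma 3.** *Let $b\le B$ be an odd prime not dividing $\ell$, and put $\gamma_i=c_i/\ell\in\mathbb F_b$. For all $k\in\mathbb Z/n$ and all integers $x_1,x_2\ge0$ with $x_1+x_2<b$,*
$$\sum_iR(x_1\gamma_i+x_2\gamma_{i-k})\le R(x_1)+R(x_2). \tag{7}$$

*Proof.* Let $\eta=1$ if $\max(x_1,x_2)>b/2$, and $\eta=0$ otherwise. Then $R(x_1)+R(x_2)=x_1+x_2-b\eta$.

For $r=1,2$, choose integers $u_r,g_r$ with $0\le u_r<b$ and $\ell u_r=bg_r+x_r$. Then $0\le g_r<\ell$. Put
$$m_r=\lceil pu_r/b\rceil\le p-1,\qquad f_r=\ell m_r-pg_r .$$
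Then $px_r/b\le f_r<px_r/b+\ell$. Define
$$w=f_1\delta_0+g_1\delta_1+f_2\delta_k+g_2\delta_{k+1}.$$
We have $\Sigma w<p-p/b+4\ell-2<p-1$, so $w$ is a test vector. Also $\epsilon(w)\ge\eta$, and
$$w(p)=\ell(m_1+m_2p^k),\qquad \Sigma w=\ell(m_1+m_2)-(p-1)(g_1+g_2).$$
Thus $w(p)\theta=v(p)$ for $v=m_1c+m_2T^kc$, and $\Sigma v=\ell(m_1+m_2)$. By (2) and (4),
$$\sum_i\lfloor X_i(v)\rceil\ge g_1+g_2+\eta. \tag{8}$$

Put $z_i=u_1c_i+u_2c_{i-k}$. Modulo $b$ this integer equals $x_1\gamma_i+x_2\gamma_{i-k}$. We have $|v_i-pz_i/b|\le2M$, and (3) gives $|pX_i(v)-v_i|\le2M$. Hence
$$\Big|X_i(v)-\frac{z_i}b\Big|\le\frac{4M}p<\frac1{2b}.$$
Since $b$ is odd, $z_i/b$ is at distance at least $1/(2b)$ from $\mathbb Z+\frac12$. So $\lfloor X_i(v)\rceil=\lfloor z_i/b\rceil$. By (8),
$$\sum_iR(z_i)=\sum_iz_i-b\sum_i\lfloor z_i/b\rceil\le\ell(u_1+u_2)-b(g_1+g_2+\eta)=x_1+x_2-b\eta.$$
This is (7). ∎

Condition (7) does not involve $p$, and we now solve it. The use of (D) to pair off residues follows the proof of the terminal lemma by Morrison and Stevens [12].

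**Lemma 4.** *Let $b\ge5$ be a prime with $b\equiv\pm3\pmod8$. Suppose $\gamma\in\mathbb F_b^n$ satisfies all the inequalities (7). Then every $\gamma_i$ lies in $\{0,1,-1\}$.*

*Proof.* For $0<x<b$, apply (7) with $(x_1,x_2)=(x,0)$ and with $(b-x,0)$. As $R$ is odd,
$$\sum_iR(x\gamma_i)=R(x). \tag{9}$$

Let $\chi$ be an odd character modulo $b$, with $\chi(0)=0$. Since $R(x)=b\{2x/b\}-b\{x/b\}$,
$$\sum_{x=1}^{b-1}R(x)\bar\chi(x)=(\chi(2)-1)\sum_{x=1}^{b-1}x\bar\chi(x).$$
The condition on $b$ gives $2^{(b-1)/2}\equiv-1\pmod b$, so $\chi(2)\ne1$. By (D), the displayed sum is nonzero. Multiplying (9) by $\bar\chi(x)$ and summing over $x$ therefore gives $\sum_i\chi(\gamma_i)=1$.

Let $[\,\cdot\,]$ denote the indicator of a condition, and put
$$\mu(g)=\#\{i:\gamma_i=g\}-[g=1]\qquad(g\in\mathbb F_b).$$
We have shown that $\mu$ is orthogonal to every odd character, so $\mu(-g)=\mu(g)$. In particular $\mu(1)=\mu(-1)\ge0$. Thus $\mu\ge0$ and $\sum_g\mu(g)=n-1$.

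Put $y=(b+1)/2$. Then $1+y<b$ and $R(1)+R(y)=R(1+y)=(3-b)/2$. Summing (7) over all $k$, with $(x_1,x_2)=(1,y)$, gives
$$\sum_{i,j}R(\gamma_i+y\gamma_j)\le n\,\frac{3-b}2.$$
Expand the left side in terms of $\mu$. The part $\sum_{g,g'}\mu(g)\mu(g')R(g+yg')$ vanishes, since $\mu$ is even and $R$ is odd. After cancelling the term $R(1+y)$, we are left with
$$\sum_g\mu(g)\big(R(1+yg)+R(y+g)\big)\le(n-1)\frac{3-b}2. \tag{10}$$

In $\mathbb F_b$ we have $2y=1$, and $R(1+z)=1+R(z)-b\,[z=-y]$ for all $z$. It follows that
$$R(1+yg)+R(1-yg)=2-b\,[g=\pm1],$$
$$R(y+g)+R(y-g)=1-b\,[g=0].$$
Since $\mu$ is even, the left side of (10) equals
$$\frac32(n-1)-\frac b2\big(\mu(0)+\mu(1)+\mu(-1)\big).$$
So $\mu(0)+\mu(1)+\mu(-1)\ge n-1$, and $\mu$ vanishes outside $\{0,\pm1\}$. ∎

## 5. The digits are $0$ and $\pm1$

**Lemma 5.** *There is $a\in\{0,\pm1\}^n$ with $\Sigma a=1$ and $2\theta=2a(p)$.*

*Proof.* Fix $i$ and put $D=3\ell c_i(c_i^2-\ell^2)$. By Lemmas 3 and 4, $D$ is divisible by every prime $b\le B$ with $b\equiv\pm3\pmod8$. The factor $3\ell$ accounts for the primes that those lemmas exclude. By (E), the product of all these primes is at least $\exp(B/6)>n^{16}$. On the other hand, since $12^4<5^7$,
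$$|D|\le12nM^3=12^4n^4(\log n)^3<n^{14}.$$
So $D=0$. Hence $c=\ell a$ with $a\in\{0,\pm1\}^n$ and $\Sigma a=1$.

Put $\zeta=\theta-a(p)$, so that $\ell\zeta=0$ in $\mathbb Z/N$. We must show that $2\zeta=0$. Let $m\in\{h+1,h+2\}$, and consider
$$w=m\delta_0,\qquad w'=2\cdot\mathbf 1+(p-m)\delta_0-\delta_1.$$
Both are test vectors with $\epsilon=1$, and $\Sigma w+\Sigma w'=2n+p-1$.

Put $J=\mathbf 1(p)=N/(p-1)$. Then $w'(p)=2J-m$. Also $J\theta=J$, because $\theta\equiv1\pmod{p-1}$, and $2p^iJ/N\equiv1/h\pmod 1$. Adding the two instances of (4) gives
$$\sum_i\Big(\langle m\xi_i\rangle+\big\langle\tfrac1h-m\xi_i\big\rangle\Big)\le\frac nh-1.$$
The $i$-th summand equals $1/h$ if $\|m\xi_i\|<\frac12-\frac1h$. This cannot hold for every $i$, so $\|2m\xi_i\|\le2/h$ for some $i$.

Next, $2m\,a(p)=v(p)$ for $v=Ta+(2m-p)a$, and $|v|_\infty\le4$. By (3), $\|2mp^ia(p)/N\|\le2/h$. Therefore
$$\|2mp^i\zeta/N\|\le4/h<1/\ell.$$
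The left side is a multiple of $1/\ell$, so it is zero. Thus $2m\zeta=0$. This holds for two consecutive values of $m$, so $2\zeta=0$. ∎

## 6. Completion of the proof

**Lemma 6.** *Let $a\in\{0,\pm1\}^n$ with $\Sigma a=1$. If $a(p)$ is admissible, then $(p^i+p^j)\,a(p)=2$ for some $i,j$.*

*Proof.* For a test vector $w$, put $v=\sum_lw_lT^{-l}a$, so that $v_i=\sum_lw_la_{i+l}$ and $\Sigma v=\Sigma w$. Apply (4) to the test vector $(w_{-l})_l$ and use (2). This gives
$$\sum_i\lfloor X_i(v)\rceil\ge\epsilon(w).$$
By (3), $|pX_i(v)-v_i|<1$. So $\lfloor X_i(v)\rceil\le0$ if $v_i\le h-1$, and $\lfloor X_i(v)\rceil\le-1$ if $v_i\le-h-2$. Consequently:

$(*)$ *If $\epsilon(w)=1$, or if some $v_i\le-h-2$, then some $v_j\ge h$.*

Let $A^+$, $A^-$ and $Z$ be the sets of indices at which $a$ equals $1$, $-1$ and $0$. Put $r=|A^-|$, so that $|A^+|=r+1$. If $r=0$, then $a(p)$ is a power of $p$ and the lemma holds with $i=j$. Assume $r\ge1$.

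Choose $w$ with
- $w_l\ge9$ on $A^-$ and $\sum_{l\in A^-}w_l=h+2$,
- $w_l=3$ on $Z$,
- $w_l=0$ on $A^+$.

This is possible because $9n\le h+2$. It is a test vector because $h+2+3n<p-1$. We have $v_0=-h-2$, so $v_j\ge h$ for some $j$, by $(*)$.

Put $a'=T^{-j}a$, so that $v_j=\sum_lw_la'_l$. Let $\rho$ be the number of $l\in A^-$ with $a'_l\ne1$. The vector $a'$ has $r+1$ entries equal to $1$, and exactly $\rho+1$ of them lie outside $A^-$. Hence
$$h\le v_j\le h+2-9\rho+3\sum_{l\in Z}a'_l\le h+5-6\rho.$$
This forces $\rho=0$ and $\sum_{l\in Z}a'_l\ge0$. So $a'=1$ on $A^-$, and there is exactly one further index $k$ with $a'_k=1$.

Suppose that $k\in Z$. As $r\ge1$, there is a shift $a''$ of $a$ with $a''_k=-1$. Now consider
$$v=(h+1)a'+4a+2a''.$$
This vector arises from a test vector $w$ with $\Sigma w=h+7$ and $\epsilon(w)=1$. Its entries satisfy the following bounds.
- If $a'_i\le0$, then $v_i\le6$.
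- If $i\in A^-$, then $v_i\le(h+1)-4+2=h-1$.
- Finally, $v_k=(h+1)+0-2=h-1$.

So every $v_i$ is less than $h$, contradicting $(*)$.

Therefore $k\in A^+$. Then $a'\le0$ on $Z$, and since $\sum_{l\in Z}a'_l\ge0$, we get $a'=0$ on $Z$. The $r$ entries of $a'$ equal to $-1$ must therefore fill $A^+\setminus\{k\}$. Thus $a+a'=2\delta_k$, which gives
$$(1+p^{-j})\,a(p)=2p^k$$
in $\mathbb Z/N$. Multiplying by $p^{-k}$ proves the lemma. ∎

**Proof of the Theorem.** Let $X^d$ be planar. Take $\theta$ from Lemma 1 and $a$ from Lemma 5. Since $d$ is even and $2a(p)=2\theta$, we have $d\,a(p)=2$. Also $a(p)\equiv\Sigma a=1\pmod{p-1}$. By Lemma 1, $a(p)$ is admissible. By Lemma 6,
$$(p^i+p^j)\,a(p)=2=d\,a(p)\quad\text{in }\mathbb Z/N$$
for some $i,j$.

Any common prime factor of $a(p)$ and $N$ divides $2$. But $a(p)$ is odd, being $1$ modulo $p-1$. So $a(p)$ is a unit, and $d\equiv p^i+p^j\pmod N$. By [7, Theorem 3.3], a monomial with such an exponent is planar exactly when $n/\gcd(n,i-j)$ is odd. This proves both directions. ∎

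## References

1. C. Beierle and T. Beyne, *A degree bound for planar functions*, Combinatorial Theory 5(3) (2025), #17; arXiv:2407.04570.
2. C. Beierle and P. Felke, *Classification of planar monomials over finite fields of small order*, arXiv:2202.11032.
3. M. A. Bennett, G. Martin, K. O'Bryant and A. Rechnitzer, *Explicit bounds for primes in arithmetic progressions*, Illinois J. Math. 62 (2018), 427–532.
4. E. Bergman, R. S. Coulter and I. Villa, *Classifying planar monomials over fields of order a prime cubed*, Finite Fields Appl. 78 (2022).
5. R. S. Coulter, *The classification of planar monomials over fields of prime square order*, Proc. Amer. Math. Soc. 134 (2006), 3373–3378.
6. R. S. Coulter and F. Lazebnik, *On the classification of planar monomials over fields of square order*, Finite Fields Appl. 18 (2012), 316–336.
7. R. S. Coulter and R. W. Matthews, *Planar functions and planes of Lenz–Barlotti class II*, Des. Codes Cryptogr. 10 (1997), 167–184.
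8. P. Dembowski and T. G. Ostrom, *Planes of order $n$ with collineation groups of order $n^2$*, Math. Z. 103 (1968), 239–258.
9. X.-d. Hou, *Permutation polynomials of $\mathbb F_{q^2}$ of the form $aX+X^{r(q-1)+1}$*, arXiv preprint, October 2015.
10. N. L. Johnson, *Projective planes of prime order $p$ that admit collineation groups of order $p^2$*, J. Geom. 30 (1987), 49–68.
11. S. Lang, *Cyclotomic Fields I and II*, Springer, 1990.
12. D. R. Morrison and G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. 90 (1984), 15–20.
13. M. Pal, *Toward a classification of differentially 3-uniform power mappings over $\mathbb F_{p^2}$ and $\mathbb F_{p^3}$*, arXiv:2611.31199.
14. J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
15. L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
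16. M. E. Zieve, *Planar functions and perfect nonlinear monomials over finite fields*, Des. Codes Cryptogr. 75 (2015), 71–80.
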